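\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\MEC}{\mathsf{MEC}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\lr}{\mathrm{lr}_{\inf}}
\newcommand{\rew}{\bm r}
\newcommand{\ex}{\bm{exp}}
\newcommand{\sat}{\bm{sat}}
\newcommand{\psat}{\bm{pr}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}

\title{Expectation and Satisfaction of Multiple Mean-Payoff Objectives\\
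in Markov Decision Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, K\v{r}et\'insk\'a and K\v{r}et\'insk\'y proved that one linear
program decides whether a Markov decision process has a strategy that meets,
for each of several mean payoffs, both a bound on the expectation and a bound
on the probability of reaching a threshold. We give a short, self-contained
proof of their theorem, for the same program and with no approximation.
First, to turn a strategy into a solution, we derive both flow equations of
the program from one telescoping identity. Second, to turn a solution into a
strategy, we repeatedly restart a memoryless strategy from its stationary
distribution. The proof needs no ergodic theorem, no central limit theorem, no
perturbation of flows and no auxiliary decision process.
\end{abstract}

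\section{Introduction}

\para{MDPs with several mean payoffs}
In a Markov decision process (MDP), a controller repeatedly picks an action,
collects its reward, and moves to a random next state. The mean payoff of a
run is its long-run reward per step. When rewards are vectors, the coordinates
may compete, and one asks which guarantees a single strategy can give for all
of them.

\para{Two kinds of guarantee}
An \emph{expectation} constraint bounds the expected mean payoff from below. A
\emph{satisfaction} constraint asks that the mean payoff reach a threshold
with a given probability. Br\'azdil et al.~\cite{BBCFK14} treated the two
kinds separately. Chatterjee, K\v{r}et\'insk\'a and
K\v{r}et\'insk\'y~\cite{CKK17} imposed both in every coordinate. Their main
theorem, restated below as Theorem~\ref{thm:main}, says that these constraints
can be met exactly when an explicit linear program $L$ is feasible.

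\para{The difficulties}
The program describes a transient flow, which leads to the end components, and
one recurrent flow for each set $N$ of thresholds that a run may meet. A proof
of its correctness faces three difficulties.
\begin{enumerate}
\item The set $N$ depends on the entire run, so conditioning on it distorts
the transition probabilities.
\item A general strategy has no moment at which its transient behaviour ends,
so it does not visibly define a transient flow.
\item A recurrent flow may have disconnected support, and yet almost every
single run has to realize all of it.
\end{enumerate}

\para{Our contribution}
We prove the theorem in full, with a short argument for each difficulty. Lemma
numbers of~\cite{CKK17} refer to the journal version.
\begin{enumerate}
\item \emph{Recurrent flow.} The action counts of the first $T$ steps violate
flow conservation by at most $1+\sqrt T$ in expected absolute value. Such a
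bound survives restriction to any event, so we never condition on $N$. This
replaces Lemmas~4.2 and~4.3 of~\cite{CKK17}, which analyse the conditional
transition probabilities by the central limit theorem.
\item \emph{Transient flow.} The distribution of the current state always lies
in the closed convex set defined by the transient flow equation, hence so do
the limits of its time averages. This replaces Lemma~4.5 of~\cite{CKK17}, its
two auxiliary MDPs, and the results imported there
from~\cite{BBCFK14,EKVY08}.
\item \emph{Realizing a flow.} In round $k$ we draw a state from the
stationary distribution given by the flow, walk to it, and follow the flow for
$k$ steps. These stretches are independent and have exactly the right
expectation, so a variance bound suffices. This replaces Lemmas~5.2--5.4
of~\cite{CKK17}, which apply the ergodic theorem to ever smaller perturbations
of the flow and then concatenate the resulting strategies according to their
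speeds of convergence.
\end{enumerate}

\para{Related work}
The theorem and the program $L$, including the splitting of variables by $N$,
belong to~\cite{CKK17}. The later work on this program that we know of, such
as~\cite{Kre21}, relies on their proof. Conjunctions of satisfaction
constraints alone are also solved in~\cite{RRS17}, and expectation with
almost-sure satisfaction in~\cite{CR15}.

Most of our tools are known in operations research. Programs with a transient
and a recurrent flow were developed by Hordijk and
Kallenberg~\cite{HK79,HK84}. Proving flow conservation along runs by a
martingale or a law of large numbers is standard~\cite{AS91,Bor02,MT05}; see
also~\cite{BCFK13}. The averaging behind our second argument appears in
Borkar, Gaitsgory and Shvartsman~\cite[Lemma~2.1]{BGS19} for deterministic
systems; see~\cite{AGG20} for stochastic ones. In their infinite-dimensional
setting one has to pass to a closure, which is unnecessary here. Reading a
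memoryless strategy off a transient flow is classical~\cite{Kal83,EKVY08}, and
Krass and Vrieze~\cite{KV02} reach prescribed expected frequencies by
switching between two such strategies at a random time.

That a recurrent flow can be realized on almost all runs (our
Lemma~\ref{lem:rounds}) was shown for weakly communicating MDPs by Mannor and
Tsitsiklis~\cite{MT05}, and phases of growing length are a common device for
such statements. The constructions known to us either perturb the
flow~\cite{BBCFK14,CKK17} or split it into ergodic pieces and share time among
them, as in~\cite{CR15}. Both ways then need the long-run behaviour of the
resulting Markov chains. The random restart removes these steps, and we have
not seen it used for this purpose. Our proof assumes none of the results
mentioned in this discussion.

\section{Preliminaries}

\subsection{Basic definitions}

We use the model of~\cite{CKK17}. We write $[n]=\{1,\dots,n\}$, and
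$\one_\Omega$ for the indicator of an event~$\Omega$.

\para{Markov decision processes}
An MDP $G=(S,A,\Act,\delta,s_0)$ has finite sets $S$ of states and $A$ of
actions, and an initial state $s_0$. The non-empty sets $\Act(s)$, $s\in S$,
partition $A$; we call $s$ the \emph{source} of each $a\in\Act(s)$. Each
action $a$ has a rational distribution $\delta(a)$ on $S$, and the states in
its support are the \emph{successors} of $a$. We regard distributions on $S$
as vectors in $\R^S$ and write $e_s$ for the unit vector of $s$.

\para{Strategies and plays}
A strategy $\sigma=(\sigma_u,\sigma_n,\alpha)$ with a countable memory
generates states $S_t$, memory elements $m_t$ and actions $A_t$. It starts
with $S_1=s_0$ and $m_1\sim\alpha$, and for $t=1,2,\dots$ makes the fresh
draws
\[
A_t\sim\sigma_n(S_t,m_t),\qquad S_{t+1}\sim\delta(A_t),\qquad
m_{t+1}\sim\sigma_u(A_t,S_{t+1},m_t),
\]
where $\sigma_n(s,m)$ is a distribution on $\Act(s)$. The sequence
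$S_1A_1S_2A_2\cdots$ is the \emph{run}. Occasionally we start from another,
possibly random, state. The random vector $c_T\in\R^A$ records how often each
action occurs among $A_1,\dots,A_T$.

\para{End components}
A set $C\subseteq S\cup A$ containing at least one action\footnote{One may
also admit a single state with no actions. This does not change the solutions
of the program $L$ below: at a state in no other end component, $y_{s,N}=0$ is
then forced by Equation~3, while in our convention it is forced by Equation~2
and the sum of Equation~1 over all states.}
is an \emph{end component} if it contains the source and all successors of
each of its actions, and each of its states can reach every other by a path
within $C$. The inclusion-maximal ones (MECs) form the set $\MEC$. The union
of two intersecting end components is an end component, so MECs are pairwise
disjoint. The following fact is well known~\cite{dA97}.

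\begin{lemma}\label{lem:mec}
For every strategy and every initial distribution, almost every run eventually
stays in one MEC.
\end{lemma}

\begin{proof}
Let $s$ be a successor of $a$. The probability that $a$ is used at least $k$
times after time $t$, and none of the first $k$ such uses leads to $s$, is at
most $(1-\delta(a)(s))^k$. Let $k\to\infty$ and take the union over $t,a,s$:
almost surely, all successors of actions used infinitely often are visited
infinitely often. On such a run, the states and actions that occur infinitely
often form an end component, since a suffix of the run consists of them alone
and supplies the required paths.
\end{proof}

\para{Flows}
Define linear maps $\In,\Out\colon\R^A\to\R^S$ by
\[
\In(x)(s)=\sum_{a\in A}x_a\,\delta(a)(s),\qquad
\Out(x)(s)=\sum_{a\in\Act(s)}x_a .
\]
A \emph{recurrent flow} is a vector $x\ge0$ with $\In(x)=\Out(x)$. It is
\emph{normalized} if $\sum_a x_a=1$. The memoryless strategy $\zeta_x$ plays
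$a\in\Act(s)$ with probability $x_a/\Out(x)(s)$, and plays uniformly where
$\Out(x)(s)=0$. For $C\in\MEC$, let $x^C$ agree with $x$ on the actions of $C$
and be zero elsewhere.

\begin{lemma}\label{lem:flow}
Let $x$ be a recurrent flow.
\begin{enumerate}
\item[(a)] If $x$ is normalized and $\zeta_x$ starts from a state drawn from
$\Out(x)$, then $\Prob[A_t=a]=x_a$ for all $t$ and $a$.
\item[(b)] If $a$ lies in no MEC, then $x_a=0$.
\item[(c)] For $C\in\MEC$, the vector $x^C$ is a recurrent flow, and
$\sum_{s\in C}\Out(x)(s)=\sum_{a\in C}x_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S_t$ has distribution $\Out(x)$, then $A_t$ has distribution $x$, and
$S_{t+1}$ has distribution $\In(x)=\Out(x)$.

(b) We may assume $x\neq0$ and normalize it. In the play of (a), the action
$a$ is almost surely used finitely often, by Lemma~\ref{lem:mec}. Hence
$x_a=\Prob[A_t=a]\to0$.

(c) By (b), an action with $x_a>0$ lies in one MEC together with its source
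and successors. So $\In(x^C)$ and $\Out(x^C)$ agree with $\In(x)$ and
$\Out(x)$ on the states of $C$ and vanish elsewhere. Both claims follow.
\end{proof}

\para{Results used without proof}
Beyond textbook probability we use three facts. A cone generated by finitely
many vectors of $\R^d$ is closed~\cite[Chapter~7]{Sch86}. A rational system of
linear inequalities can be solved, or found infeasible, in polynomial
time~\cite[Chapter~13]{Sch86}. The set $\MEC$ can be computed in polynomial
time~\cite{CY95}. The last two serve only for the running time.

\subsection{Problem statement}

For $g\colon A\to\R$ let
\[
\lr(g)=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T g(A_t),
\]
taken coordinatewise if $g$ is vector-valued. An instance of the
\textbf{(multi-quant-conjunctive)} realizability problem of~\cite{CKK17}
consists of an MDP $G$, rewards $\rew\colon A\to\Q^n$, and vectors
$\ex,\sat\in\Q^n$ and $\psat\in([0,1]\cap\Q)^n$. A \emph{witness strategy} is
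one under which, for all $i\in[n]$,
\begin{align}
\E[\lr(\rew)_i]&\ge\ex_i,\tag{EXP}\label{eq:EXP}\\
\Prob[\lr(\rew)_i\ge\sat_i]&\ge\psat_i.\tag{SAT}\label{eq:SAT}
\end{align}

\begin{example}[Running example]\label{ex:run}
We borrow one MEC of the running example of~\cite{CKK17}. It has two states
$s_0,s_1$ with self-loops $a_0,a_1$ of rewards $(1,0)$ and $(0,1)$, and an
action of reward $(0,0)$ from each state to the other. Let
$\ex=\sat=(\frac12,\frac12)$ and $\psat=(1,1)$. The flow with
$x_{a_0}=x_{a_1}=\frac12$ has the desired average reward. Started as in
Lemma~\ref{lem:flow}(a), the strategy $\zeta_x$ meets \eqref{eq:EXP}. It fails
\eqref{eq:SAT}, because each run uses only one loop.
\end{example}

\section{Solution}

\subsection{The linear program}

Figure~\ref{fig:L} shows the program of~\cite{CKK17} in our notation, with its
original numbering. One may read $y_a$ as the expected number of uses of $a$
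before a switch to recurrent behaviour, and $y_{s,N}$ as the probability of
switching in $s$ with a promise to meet the thresholds in $N$. The vector
$x_N$ is the contribution of the runs with promise $N$ to the expected action
frequencies.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
The variables $y_a,\ y_{s,N},\ x_{a,N}$, for $a\in A$, $s\in S$,
$N\subseteq[n]$, are non-negative. We put $y=(y_a)_{a\in A}$ and
$x_N=(x_{a,N})_{a\in A}$.
\begin{enumerate}
\item $e_{s_0}(s)+\In(y)(s)=\Out(y)(s)+\sum_N y_{s,N}$
  \hfill for $s\in S$
\item $\sum_{C\in\MEC}\sum_{s\in C}\sum_N y_{s,N}=1$
\item $\sum_{s\in C}y_{s,N}=\sum_{a\in C}x_{a,N}$
  \hfill for $C\in\MEC$, $N\subseteq[n]$
\item $\In(x_N)=\Out(x_N)$
  \hfill for $N\subseteq[n]$
\item $\sum_N\sum_{a\in A}x_{a,N}\,\rew(a)\ge\ex$
\item $\sum_{a\in C}x_{a,N}\,(\rew(a)_i-\sat_i)\ge0$
  \hfill for $C\in\MEC$, $N\subseteq[n]$, $i\in N$
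\item $\sum_{N\ni i}\sum_{a\in A}x_{a,N}\ge\psat_i$
  \hfill for $i\in[n]$
\end{enumerate}
\end{minipage}}
\caption{Equations 1--7 of the program $L$}\label{fig:L}
\end{figure}

\begin{theorem}[{\cite[Theorem~3.1]{CKK17}}]\label{thm:main}
For each instance of the \textbf{(multi-quant-conjunctive)} realizability
problem:
\begin{enumerate}
\item $L$ can be built and solved in time polynomial in the size of $G$ and
exponential in $n$;
\item from any witness strategy one obtains a solution to $L$;
\item from any solution to $L$ one can effectively construct a witness
strategy.
\end{enumerate}
\end{theorem}

As usual, the size of $G$ includes the binary encodings of the rewards and
thresholds.

\subsection{Proof overview}

\para{The first point}
Once $\MEC$ is computed, $L$ can be written down directly. It has
$|A|+2^n(|S|+|A|)$ non-negative variables and $O(n2^n|S|)$ further
constraints, with coefficients of polynomial bit length. Polynomial-time
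linear programming completes the proof of this point.

\para{The second point}
Section~\ref{sec:nec} takes $x_N$ to be a limit of expected action frequencies
over the runs that meet exactly the thresholds in $N$. The values $y_{s,N}$
are the corresponding state frequencies, and the values $y_a$ come from the
closedness of a cone.

\para{The third point}
Section~\ref{sec:suf} plays in proportion to the $y$-values until a switch
occurs. After a switch in a MEC $C$ with promise $N$, it realizes the
normalization of $x_N^C$ on almost every run.

\section{Proof of Theorem~\ref{thm:main}: From a witness strategy to a
solution}\label{sec:nec}

Fix a witness strategy. For $N\subseteq[n]$, let $\Omega_N$ be the event that
$\{i:\lr(\rew)_i\ge\sat_i\}=N$. These events partition the runs. Since
$c_T/T\in[0,1]^A$, compactness gives one sequence $T_1<T_2<\cdots$ along which
the following limit exists for every $N$. We set
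\begin{equation}\label{eq:def}
x_N=\lim_{\ell\to\infty}\frac{\E[\one_{\Omega_N}\,c_{T_\ell}]}{T_\ell},
\qquad y_{s,N}=\Out(x_N)(s).
\end{equation}
These values are non-negative. The entries of $c_T$ sum to $T$, so
\begin{equation}\label{eq:mass}
\sum_{a\in A}x_{a,N}=\Prob[\Omega_N].
\end{equation}

On every run, $\Out(c_T)=\sum_{t=1}^T e_{S_t}$ and
$\In(c_T)=\sum_{t=1}^T\delta(A_t)$. Telescoping gives, for $T\ge0$,
\begin{equation}\label{eq:key}
e_{S_{T+1}}=e_{s_0}+\In(c_T)-\Out(c_T)+M_T,
\qquad\text{where }M_T=\sum_{t=1}^T\bigl(e_{S_{t+1}}-\delta(A_t)\bigr).
\end{equation}
For each $s$, the $t$-th summand of $M_T(s)$ lies in $[-1,1]$ and has mean
zero given the run up to $A_t$. That part of the run determines all earlier
summands, so the summands are uncorrelated. Therefore
\begin{equation}\label{eq:noise}
\E[M_T(s)]=0,\qquad \E|M_T(s)|\le\sqrt{\E[M_T(s)^2]}\le\sqrt T .
\end{equation}

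\subsection{The recurrent part: Equations 4--7}

\para{Equation 4}
By \eqref{eq:key} and \eqref{eq:noise}, for all $s$ and $N$,
\[
\Bigl|\E\bigl[\one_{\Omega_N}\bigl(\In(c_T)(s)-\Out(c_T)(s)\bigr)\bigr]\Bigr|
\le 1+\E|M_T(s)|\le1+\sqrt T .
\]
Divide by $T=T_\ell$ and let $\ell\to\infty$. By linearity,
$\In(x_N)=\Out(x_N)$.

\para{Equation 5}
Let $g\colon A\to\R$. Its averages along runs are uniformly bounded, and their
lower limit along $(T_\ell)$ is at least $\lr(g)$. Fatou's lemma thus gives
\begin{equation}\label{eq:fatou}
\sum_{a\in A}x_{a,N}\,g(a)
=\lim_{\ell\to\infty}\E\Bigl[\one_{\Omega_N}\frac1{T_\ell}
  \sum_{t=1}^{T_\ell}g(A_t)\Bigr]
\ge\E[\one_{\Omega_N}\lr(g)].
\end{equation}
Take $g(a)=\rew(a)_i$, sum over $N$, and apply \eqref{eq:EXP}.

\para{Equation 6}
Fix $C$, $N$ and $i\in N$. Let $g(a)=\rew(a)_i-\sat_i$ for $a\in C$, and
$g(a)=0$ otherwise. A run of $\Omega_N$ that eventually stays in $C$ has
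$\lr(g)=\lr(\rew)_i-\sat_i\ge0$. A run that eventually stays in another MEC
has $\lr(g)=0$. By Lemma~\ref{lem:mec}, the right-hand side of
\eqref{eq:fatou} is non-negative, which gives Equation~6.

\para{Equation 7}
By \eqref{eq:mass}, its left-hand side equals
$\sum_{N\ni i}\Prob[\Omega_N]=\Prob[\lr(\rew)_i\ge\sat_i]$. Apply
\eqref{eq:SAT}.

\subsection{The transient part: Equations 1--3}

\para{Equation 1}
The set
\[
P=\{e_{s_0}+\In(y)-\Out(y): y\in\R^A,\ y\ge0\}
\]
is a translate of a finitely generated cone, so it is convex and closed.
Taking expectations in \eqref{eq:key} shows that $\E[e_{S_{T+1}}]\in P$ for
every $T\ge0$, with $y=\E[c_T]$. Hence $P$ also contains
\[
\lim_{\ell\to\infty}\frac1{T_\ell}\sum_{t=1}^{T_\ell}\E[e_{S_t}]
=\lim_{\ell\to\infty}\frac{\E[\Out(c_{T_\ell})]}{T_\ell}
=\sum_N\Out(x_N).
\]
The $s$-coordinate of this vector is $\sum_N y_{s,N}$. Its membership in $P$
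says precisely that some $y\ge0$ satisfies Equation~1. We take such a $y$; it
occurs in no other equation.

\para{Equations 2 and 3}
Each $x_N$ is a recurrent flow, so Equation~3 is Lemma~\ref{lem:flow}(c). Sum
Equation~3 over $C$ and $N$. By Lemma~\ref{lem:flow}(b) and \eqref{eq:mass},
the total is $\sum_N\Prob[\Omega_N]=1$, which is Equation~2. This proves the
second point. \qed

\section{Proof of Theorem~\ref{thm:main}: From a solution to a witness
strategy}\label{sec:suf}

\subsection{Recurrent behaviour from the \texorpdfstring{$x$}{x}-values}

Let $C$ be a MEC and $x$ a normalized recurrent flow that vanishes outside
$C$. The strategy $\xi_x$ starts in any state of $C$ and proceeds in rounds
$k=1,2,\dots$\,. Round $k$ has two phases.
\begin{description}
\item[Walk.] Draw a target state from $\Out(x)$, independently of the past.
While the current state differs from the target, choose uniformly among its
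actions that belong to $C$.
\item[Follow.] Play $\zeta_x$ for exactly $k$ steps.
\end{description}

\begin{lemma}\label{lem:rounds}
Under $\xi_x$, from every state of $C$, almost surely $c_T/T\to x$.
\end{lemma}

\begin{proof}
The targets lie in $C$, and both phases use only actions of $C$ (the second by
Lemma~\ref{lem:flow}(a)). The walk is a finite irreducible Markov chain on the
states of $C$, so its expected hitting times are bounded by some $h<\infty$.
Thus every walk ends almost surely, and the total length $Y_K$ of the first
$K$ walks satisfies $\E[Y_K]\le hK$.

Fix an action $a$, and let $Z_k\in[0,k]$ count its uses in the second phase of
round $k$. Whatever happened in earlier rounds, this phase is a play of
$\zeta_x$ from a state with distribution $\Out(x)$. So the $Z_k$ are
independent, and $\E[Z_k]=kx_a$ by Lemma~\ref{lem:flow}(a). Hence
$X_K=\sum_{k=1}^K(Z_k-kx_a)$ satisfies $\E[X_K^2]\le K^3$, and
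\[
\E\Bigl[\Bigl(\frac{X_K}{K^2}\Bigr)^2+\frac{Y_K}{K^2}\Bigr]\le\frac{1+h}{K}.
\]
These bounds are summable over the squares $K=j^2$. A non-negative series with
finite expectation converges almost surely. So, almost surely, $X_K/K^2\to0$
and $Y_K/K^2\to0$ along the squares. Fix a run on which this holds.

Let $t_j$ be the number of steps in the first $K=j^2$ rounds. The walks use
$a$ between $0$ and $Y_K$ times, so
\[
t_j=\frac{K(K+1)}2+Y_K,\qquad |c_{t_j}(a)-x_at_j|\le|X_K|+Y_K .
\]
Therefore $t_j/j^4\to\frac12$ and $c_{t_j}(a)/t_j\to x_a$. In particular
$t_{j+1}/t_j\to1$. For $t_j\le T\le t_{j+1}$ we have
\[
\frac{c_{t_j}(a)}{t_{j+1}}\le\frac{c_T(a)}{T}\le\frac{c_{t_{j+1}}(a)}{t_j},
\]
and both bounds tend to $x_a$.
\end{proof}

\begin{example}[Running example]
For the flow of Example~\ref{ex:run}, round $k$ picks one of the two loops by
a fair coin, walks to it, and takes it $k$ times. Almost every run has mean
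payoff $(\frac12,\frac12)$, so \eqref{eq:SAT} now holds as well.
\end{example}

\subsection{Transient behaviour from the \texorpdfstring{$y$}{y}-values}

Fix a solution to $L$, and let $u(s)$ be the common value of the two sides of
Equation~1. The \emph{transient phase} starts in $s_0$. At each visit to a
state $s$ it does exactly one of the following:
\begin{itemize}
\item it plays $a\in\Act(s)$, with probability $y_a/u(s)$;
\item it \emph{switches with promise $N$}, with probability $y_{s,N}/u(s)$,
which ends the phase.
\end{itemize}
By the right-hand side of Equation~1, these probabilities sum to $1$. By its
left-hand side, $u$ is positive at $s_0$ and at all successors of actions with
$y_a>0$. So states with $u(s)=0$ are never visited; for them we read the
quotients as $0$.

\begin{lemma}\label{lem:switch}
The transient phase ends in state $s$ with promise $N$ with probability
exactly $y_{s,N}$.
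\end{lemma}

\begin{proof}
Let $v_T(s)$ be the expected number of visits that the phase makes to $s$ at
times $1,\dots,T$, counting the visit at which it switches. We show
$v_T\le u$ by induction, starting from $v_0=0$. If $v_T\le u$, the expected
number of times the phase plays $a\in\Act(s)$ up to time $T$ is
$v_T(s)\,y_a/u(s)\le y_a$. Every visit but the initial one results from an
action, so $v_{T+1}\le e_{s_0}+\In(y)=u$.

Thus $v=\lim_T v_T\le u$. The phase has finite expected length, so it ends
almost surely. It ends in $s$ with promise $N$ with probability
\[
v(s)\,y_{s,N}/u(s)\le y_{s,N}.
\]
Over all $s$ and $N$, the left-hand sides sum to $1$. So do the right-hand
sides, as one sees by summing Equation~1 over $s$. Hence every inequality is
an equality.
\end{proof}

\subsection{The strategy is a witness}

Put $p_{C,N}=\sum_{a\in C}x_{a,N}$. The strategy $\sigma$ begins with the
transient phase. By Lemma~\ref{lem:switch} and Equation~2, it almost surely
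switches inside a MEC. By Equation~3, it switches in $C$ with promise $N$ with
probability $p_{C,N}$. Only pairs with $p_{C,N}>0$ occur, and the sums over
$(C,N)$ below range over these pairs.

After such a switch, $\sigma$ plays $\xi_x$ for $x=x_N^C/p_{C,N}$. This is a
normalized recurrent flow by Equation~4 and Lemma~\ref{lem:flow}(c). A finite
prefix does not affect the mean payoff, so by Lemma~\ref{lem:rounds} the value
of $\lr(\rew)$ is then almost surely
\[
\bm\rho^{C,N}=\frac1{p_{C,N}}\sum_{a\in C}x_{a,N}\,\rew(a).
\]
By Lemma~\ref{lem:flow}(b) and Equation~5,
\[
\E[\lr(\rew)]=\sum_{(C,N)}p_{C,N}\,\bm\rho^{C,N}
=\sum_N\sum_{a\in A}x_{a,N}\,\rew(a)\ge\ex .
\]
Equation~6 says that $\bm\rho^{C,N}_i\ge\sat_i$ whenever $i\in N$. So, by
Lemma~\ref{lem:flow}(b) and Equation~7,
\[
\Prob[\lr(\rew)_i\ge\sat_i]\ge\sum_{(C,N):\,i\in N}p_{C,N}
=\sum_{N\ni i}\sum_{a\in A}x_{a,N}\ge\psat_i .
\]

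It remains to see that $\sigma$ is effectively given in the form
$(\sigma_u,\sigma_n,\alpha)$. It uses one memory element before the switch,
with which it plays $a\in\Act(s)$ with probability $y_a/\Out(y)(s)$.
Afterwards it stores $C$, $N$, the round number, and either the target of the
walk or the number of steps left in the round. This memory is countable. The
switch and the targets are drawn by $\sigma_u$ on entering a state, or by
$\alpha$ at the start. All probabilities are explicit arithmetic expressions
in the given solution. This proves the third point, and with it
Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:joint}
The same proof covers the \emph{joint} variant, in which \eqref{eq:SAT} is
replaced by $\Prob[\lr(\rew)\ge\sat]\ge q$. Keep only the indices $N=[n]$ and
$N=\emptyset$, replace Equation~7 by $\sum_a x_{a,[n]}\ge q$, and let
$\Omega_\emptyset$ be the complement of $\Omega_{[n]}$. For Equations~1--6 we
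used only that the events $\Omega_N$ form a partition and that runs of
$\Omega_N$ meet the thresholds in $N$. The new Equation~7 follows from
\eqref{eq:mass}. Conversely, $\sigma$ makes the promise $[n]$ with probability
$\sum_a x_{a,[n]}$ and then almost surely meets all thresholds. The program
has polynomial size, which gives the polynomial-time bound
of~\cite[Theorem~6.1]{CKK17}.
\end{remark}

\section{Conclusion}

We have proved all three points of the main theorem of~\cite{CKK17}, for
arbitrary finite MDPs, arbitrary strategies and exact thresholds. The
identity~\eqref{eq:key} yields both flow equations, and random restarts turn a
flow that is correct in expectation into one that is realized on almost every
run. The resulting witness is explicit: it follows the flow for $k$ steps in
round $k$, whatever the MDP. It differs from the witness of~\cite{CKK17},
whose particular form is used there to derive further results on memory size
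and deterministic memory updates. Those results are separate from
Theorem~\ref{thm:main}, and we have not reproved them.

\end{document}
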